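\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Toep}{\mathsf{T}}
\newcommand{\data}{\mathscr{F}}
\newcommand{\E}{\mathscr{E}}

\title{Optimal flatness of Chern bands with finite range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how narrow an isolated band with nonzero Chern number can be, for a periodic Hamiltonian with hopping range $R$, bounded norm and a fixed gap. It is known that the width cannot vanish, and that a width of order $e^{-cR^2}$ can be reached. We prove that the optimal width is $\exp(-R^{3+o(1)})$. More precisely, the width is always at least $\exp(-CR^3\log R)$, and there are two-band Hamiltonians for which it is at most $\exp(-cR^3)$. The lower bound comes from the singular value decomposition of a pre-Gramian at complex frequencies. The examples are built from elliptic functions. We apply both results to the approximation of finitely supported data by shift-invariant spaces.

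\medskip

{\scshape R\'esum\'e}. Nous \'etudions la largeur minimale d'une bande isol\'ee de nombre de Chern non nul, pour un hamiltonien p\'eriodique de port\'ee $R$, de norme born\'ee et de trou spectral fix\'e. Nous montrons que cette largeur vaut $\exp(-R^{3+o(1)})$.
\end{abstract}

\maketitle

\section{Introduction}

Flat Chern bands are the lattice substitutes for Landau levels. If a band of a periodic Hamiltonian has nonzero Chern number and is much narrower than the gap around it, then interactions can dominate the kinetic energy and produce fractional quantum Hall states \cite{TMW,SGKD,NSCM}. In mathematical terms, such a band is a topologically nontrivial shift-invariant space on which a convolution operator is almost constant.

A realistic Hamiltonian couples only nearby sites, and this competes with flatness. Chen, Mazaheri, Seidel and Tang \cite{CMST} proved that an isolated Chern band of a finite range Hamiltonian is never exactly flat. Related impossibility theorems were obtained in \cite{DR,Read,BK}. In the other direction, truncating a spectral projection at distance $R$ gives a band whose width is exponentially small in $R$. Truncating the model of Kapit and Mueller \cite{KM} does better, and gives a width $e^{-cR^2}$.

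This leaves the quantitative problem: how flat can a Chern band be when the hopping range is $R$? It was studied by Lee, Arovas and Thomale \cite{LAT}, and a variant was studied in \cite{JGQ}. To our knowledge the Gaussian rate is the best one obtained so far, and no explicit lower bound is known, since the proofs of impossibility use exact flatness. There are also sharp results on the decay of orthonormal generators of a topological band \cite{MPPT,BTY}, but they concern the subspace alone and do not control the width.

In this paper we find the optimal exponent. It is $3$, so the Gaussian rate is not optimal.

One step of our lower bound uses a device from the work of Barbieri, Cabrelli, Hern\'andez and Molter \cite{BCHM} on approximation by group invariant subspaces, which extends \cite{ACHM} and does not deal with flat bands. They find a best approximating invariant space fiber by fiber, by truncating the singular value decomposition of a pre-Gramian. They work with measurable fibers. We apply such a truncation to polynomials of controlled degree.

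Let us fix the setting. A translation invariant operator on $\ell^2(\Z^2,\C^n)$ has \emph{range} $R\geq1$ if its symbol has the form
\begin{equation}\label{eq:symbol}
H(z,w)=\sum_{|j|,|l|\leq R}H_{jl}\,z^jw^l,\qquad H_{jl}\in\C^{n\times n},\quad (z,w)\in\T^2,
\end{equation}
where $\T$ is the unit circle. Let $1\leq m\leq n-1$ and $0\leq\eps<\Delta\leq1$. A Hermitian $H$ is \emph{$(m,\eps,\Delta)$-flat} if, at every point of $\T^2$, its norm is at most $1$, exactly $m$ of its eigenvalues lie in $[-\eps,\eps]$, and the others have modulus at least $\Delta$. The eigenvectors of these $m$ eigenvalues span a vector bundle over $\T^2$, whose Chern number we denote by $c(H)$. Any isolated group of bands that is narrower than its gap takes this form after a shift and a rescaling of the energy.

\begin{TheoA}
There is an absolute constant $C$ such that every $(m,\eps,\Delta)$-flat Hamiltonian of range $R$ with $c(H)\neq0$ satisfies
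$$
\eps\geq\Big(\frac{\Delta}{2R}\Big)^{Cn^4R^3}.
$$
\end{TheoA}

This is proved as Theorem \ref{theo:lower}, where $H$ need not be Hermitian. It contains the theorem of \cite{CMST}, which says that $\eps\neq0$. Two bands are enough to reach the same power of $R$.

\begin{TheoB}
There is an absolute constant $\gamma>0$ with the following property. Given $0<\Delta<1$ and an integer $c\neq0$, for every large $R$ there is a two-band Hamiltonian of range $R$ whose upper band lies in $[\Delta,1]$, and whose lower band has Chern number $c$ and lies in $[0,e^{-\gamma(R/|c|)^3}]$.
\end{TheoB}

The construction is given in Theorem \ref{theo:upper}. Now fix $n$, $m$, $\Delta<1$ and $c\neq0$, and let $\eps_R$ be the infimum of the numbers $\eps$ for which there is an $(m,\eps,\Delta)$-flat Hamiltonian of range $R$ with Chern number $c$. We may add $m-1$ constant bands at $0$ and $n-m-1$ constant bands at $1$ to the examples of Theorem B. Hence, for large $R$ and with positive constants independent of $R$,
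\begin{equation}\label{eq:main}
e^{-C_1R^3\log R}\leq\eps_R\leq e^{-C_2R^3},\qquad\text{so that}\qquad
\lim_{R\to\infty}\frac{\log\log(1/\eps_R)}{\log R}=3 .
\end{equation}
We do not decide whether the factor $\log R$ is needed.

The same exponent governs the approximation problem of \cite{ACHM,BCHM}.

\begin{TheoC}
Consider $n$ data in $\ell^2(\Z^2,\C^n)$ supported in $[-R,R]^2$. Suppose that their optimal shift-invariant space with $r$ generators is separated by a fixed gap and has nonzero Chern number. Then the approximation error is at least $\exp(-O(R^3\log R))$, and there are such data with error at most $\exp(-\gamma R^3)$.
\end{TheoC}

The precise hypotheses are in Theorem \ref{theo:approx}.

Section \ref{sec:prelim} collects what we need about singular values, Chern numbers and Toeplitz operators. Section \ref{sec:structure} contains the proof of Theorem A, and Section \ref{sec:elliptic} that of Theorem B. These two sections are independent of each other. Theorem C is deduced in Section \ref{sec:approx}.

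\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq2$, $1\leq m\leq n-1$ and $r=n-m$. We write $\Pol_R$ for the set of matrix Laurent polynomials of the form \eqref{eq:symbol}, Hermitian or not. For $A\in\Pol_R$, the pointwise adjoint $A^*$ on $\T^2$ is again in $\Pol_R$.

\subsection{Singular values and polynomials}

The singular values of a matrix $X$ are $s_1(X)\geq s_2(X)\geq\cdots$. They are $1$-Lipschitz for the operator norm, and $s_{j+1}(X)$ is the distance from $X$ to the matrices of rank at most $j$. The exterior powers of $X$ satisfy
\begin{equation}\label{eq:wedge}
\|\wedge^jX\|=s_1(X)\cdots s_j(X).
\end{equation}

Let $p(w)$ be a matrix Laurent polynomial of degree at most $N$, with $\|p\|\leq1$ on $\T$. For $w\in\T$ and $\rho\geq1$,
\begin{equation}\label{eq:bernstein}
\|p(\rho w)\|\leq\rho^N,\qquad\|p(\rho w)-p(w)\|\leq\rho^N-1.
\end{equation}
The first inequality is the maximum principle. For the second, apply the first to $wp'(w)$, which is bounded by $N$ on $\T$ by Bernstein's inequality, and integrate.

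\begin{defi}\label{def:flat}
Let $0\leq\eps<\Delta\leq1$. We call $A\in\Pol_R$ $(m,\eps,\Delta)$-flat if
$$
\|A\|\leq1,\qquad s_r(A)\geq\Delta,\qquad s_{r+1}(A)\leq\eps\qquad\text{on }\T^2.
$$
We then write $P_A$ for the spectral projection of the Gramian $A^*A$ onto its $m$ smallest eigenvalues.
\end{defi}

For Hermitian $A$ this agrees with the definition in the introduction. Flatness thus says that $A$ is, in every fiber, within $\eps$ of a matrix of rank $r$.

\subsection{Chern numbers and Toeplitz operators}

Let $P$ be a continuous family of orthogonal projections on $\T^2$. Choose a continuous family of unitary matrices $u_s(z)$, $0\leq s\leq2\pi$, with $u_0=I$ and $P(z,e^{is})=u_s(z)P(z,1)u_s(z)^*$. With a suitable sign convention, the Chern number $c(P)$ is the winding number of
\begin{equation}\label{eq:clutch}
z\longmapsto\det\big(u_{2\pi}(z)|_{\operatorname{Ran}P(z,1)}\big).
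\end{equation}
It is invariant under homotopy. It changes sign if $P$ is replaced by $I-P$ or if the variables are interchanged, and it is multiplied by $k$ under $w\mapsto w^k$. For flat $A$ we put $c(A)=c(P_A)$.

A continuous function $a:\T\to\C^{n\times n}$ acts on $\ell^2(\Z,\C^n)$ by convolution with its Fourier coefficients. We denote by $\Toep(a)$ the compression of this operator to the sequences supported in $[0,\infty)$. The operators $\Toep(a)+\text{compact}$ form a $C^*$-algebra $\mathscr{T}$, and taking the symbol $a$ is a $*$-homomorphism. An element of $\mathscr T$ is Fredholm if and only if its symbol is invertible, and then its index is minus the winding number of $\det a$. See \cite{BS}.

The next lemma is a known form of the bulk-edge correspondence \cite{Hat,KRS}. We include its short proof.

\begin{lem}\label{lem:edge}
Let $A$ be $(m,\eps,\Delta)$-flat, $G=A^*A$ and $\eps<t<\Delta$. If $t^2$ is not an eigenvalue of $\Toep(G(\cdot,w))$ for any $w\in\T$, then $c(A)=0$.
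\end{lem}

\begin{proof}
The operator $\Toep(G(\cdot,w))-t^2$ is self-adjoint, Fredholm and injective, so it is invertible. Therefore the spectral projections $\Pi(w)$ of $\Toep(G(\cdot,w))$ below $t^2$ form a norm continuous loop in $\mathscr T$, with symbols $P_A(\cdot,w)$. As in any unital $C^*$-algebra, there is a continuous path of unitaries $U_s\in\mathscr T$ with $U_0=I$ and $\Pi(e^{is})=U_s\Pi(1)U_s^*$. We use their symbols $u_s$ in \eqref{eq:clutch}.

Since $U_{2\pi}$ commutes with $\Pi(1)$, the operator $U_{2\pi}\Pi(1)+I-\Pi(1)$ is unitary and has index zero. The determinant of its symbol is the function \eqref{eq:clutch}, whose winding number is therefore zero.
\end{proof}

\section{The structure of almost flat bands}\label{sec:structure}

By Lemma \ref{lem:edge}, a Chern band forces the spectrum of a half-plane problem to cross every level between $\eps$ and $\Delta$. We first show that these crossings are detected by a matrix with only $O(R)$ columns. We then show that, if $\eps$ is too small, the singular values of this matrix miss some level along a whole circle of complex frequencies.

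\begin{defi}\label{def:pregram}
Let $A\in\Pol_R$, $D=2rR$ and $L=2D$. For $w\in\C\setminus\{0\}$, let $K_A(w)$ be the restriction of the convolution by $A(\cdot,w)$ to the sequences in $\ell^2(\Z,\C^n)$ supported in $[0,L)$.
\end{defi}

The matrix $K_A(w)$ has $nL\leq4n^2R$ columns and finitely many nonzero rows, and it is a Laurent polynomial of degree at most $R$ in $w$. It is the pre-Gramian, with respect to vertical translations only, of the images under $A$ of the basis vectors located in $[0,L)\times\{0\}$.

We begin with a rational substitute for the projection $P_A$.

\begin{lem}\label{lem:rational}
Let $A\in\Pol_R$ be $(m,\eps,\Delta)$-flat and let $\kappa=(2/\Delta^2)^n$. There are $N\in\Pol_D$ and a positive trigonometric polynomial $g$ with $\max g\leq\kappa\min g$, such that $F=N/g$ satisfies on $\T^2$
\begin{equation}\label{eq:F}
\|F\|\leq1,\qquad\|AF\|\leq\kappa\eps,\qquad\|(I-F)\xi\|\leq\kappa\|A\xi\|\quad\text{for all }\xi\in\C^n.
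\end{equation}
\end{lem}

\begin{proof}
Let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of $G=A^*A$, and let $e_j$ be their $j$-th elementary symmetric function. It is a sum of $j\times j$ minors of $G$, so it is a trigonometric polynomial of degree at most $2jR$. Moreover,
\begin{equation}\label{eq:ej}
\lambda_1\cdots\lambda_j\leq e_j\leq2^n\lambda_1\cdots\lambda_j .
\end{equation}
Put
$$
g=e_r,\qquad N=\sum_{j=0}^r(-1)^je_{r-j}\,G^j .
$$
Then $N\in\Pol_D$ and $\Delta^{2r}\leq g\leq2^n$.

Let $e_j^{(i)}$ be the symmetric function formed without $\lambda_i$, so that $e_j=e_j^{(i)}+\lambda_ie_{j-1}^{(i)}$. By this identity, $F$ acts on the $i$-th eigenvector of $G$ as multiplication by $\phi_i=e_r^{(i)}/e_r\in[0,1]$. By \eqref{eq:ej},
$$
\lambda_i\phi_i^2\leq\lambda_i\phi_i\leq\frac{e_{r+1}}{e_r}\leq2^n\eps^2,\qquad
(1-\phi_i)^2\leq1-\phi_i\leq\frac{\lambda_ie_{r-1}}{e_r}\leq\frac{2^n\lambda_i}{\Delta^2}.
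$$
These inequalities give \eqref{eq:F}.
\end{proof}

\begin{prop}\label{prop:finite}
Let $A\in\Pol_R$ be $(m,\eps,\Delta)$-flat, and let $Q=20\kappa^2$ with $\kappa$ as above. Let $t>0$ satisfy $Q\eps\leq t\leq1/Q$. If $K_A(w)$ has no singular value in $[t/Q,Qt]$ for any $w\in\T$, then $c(A)=0$.
\end{prop}

\begin{proof}
We have $\eps<t<\Delta$, so it is enough to verify the hypothesis of Lemma \ref{lem:edge}. Fix $w\in\T$ and regard $A$, $g$, $N$ and $F$ as convolution operators on $\ell^2(\Z,\C^n)$. By Plancherel's theorem they still satisfy \eqref{eq:F}. Suppose that $\Toep(A^*A)$ has a unit eigenvector $v$ with eigenvalue $t^2$. Then $v$ is supported in $[0,\infty)$, $\|Av\|=t$, and
\begin{equation}\label{eq:eigen}
\langle Av,Ay\rangle=t^2\langle v,y\rangle\quad\text{for all }y\text{ supported in }[0,\infty).
\end{equation}

We split $v$ into three parts. Let
$$
v_2=N\one_{[D,\infty)}g^{-1}v=F\big(g\one_{[D,\infty)}g^{-1}v\big).
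$$
Since $N$ has degree at most $D$, the vector $v_2$ is supported in $[0,\infty)$. Also $\|v_2\|\leq\kappa$ and $\|Av_2\|\leq\kappa^2\eps\leq t/20$. Let
$$
v_1=\one_{[0,L)}(v-v_2),\qquad v_3=\one_{[L,\infty)}(v-v_2),
$$
so that $v=v_1+v_2+v_3$. The vector $Fv-v_2=N\one_{(-\infty,D)}g^{-1}v$ vanishes on $[L,\infty)$. Hence $v_3=\one_{[L,\infty)}(I-F)v$, and $\|v_3\|\leq\kappa t\leq1/20$. It follows that
$$
\|v_1\|\leq2\kappa,\qquad\|Av_1\|\leq t+\frac{t}{20}+\kappa t\leq3\kappa t.
$$

Now we truncate the singular value decomposition of $K_A(w)$. Let $v_1'$ be the orthogonal projection of $v_1$ onto the span of the right singular vectors with singular value less than $t/Q$, including the kernel. All the other singular values exceed $Qt$, so
$$
\|v_1-v_1'\|\leq\frac{\|Av_1\|}{Qt}\leq\frac3{20},\qquad\|Av_1'\|\leq\frac tQ\|v_1\|\leq\frac t{10}.
$$
The vector $y=v_1'+v_2$ is supported in $[0,\infty)$ and satisfies $\|v-y\|\leq1/5$ and $\|Ay\|\leq3t/20$. Then \eqref{eq:eigen} gives $\frac45t^2\leq\frac3{20}t^2$, a contradiction.
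\end{proof}

It remains to find a gap in the singular values that persists along a circle. We need an elementary form of Cartan's estimate.

\begin{lem}\label{lem:cartan}
Let $p$ be a nonzero polynomial of degree at most $N$, and let $0<\delta\leq1$. There is $\rho\in[1,1+\delta]$ such that
$$
\min_{|w|=\rho}|p(w)|\geq\Big(\frac{\delta}{22}\Big)^N\max_{|w|=1}|p(w)|.
$$
\end{lem}

\begin{proof}
If $w_j$ are the zeros of $p$, the quotient of the minimum by the maximum is at least $\prod_j\big|\rho-|w_j|\big|/(1+|w_j|)$. For every $s\geq0$,
$$
\frac1\delta\int_1^{1+\delta}\log\frac{|\rho-s|}{1+s}\,d\rho\geq\log\frac{\delta}{8e}.
$$
Indeed, for $s\leq3$ the mean of $\log|\rho-s|$ is at least $\log(\delta/2e)$, and for $s>3$ the fraction is at least $1/4$. Sum over the zeros, choose $\rho$ at which the sum is not below its mean, and note that $8e<22$.
\end{proof}

Estimates of this kind are a standard way to control the singular values of analytic matrices; compare \cite{GS}.

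\begin{prop}\label{prop:gap}
Let $K(w)$ be a matrix Laurent polynomial of degree at most $R$ with $J$ columns. Let $0<\delta\leq1$, $Q\geq1$, and
$$
B=2JR\log(44/\delta).
$$
Let $I\subset\R$ be an interval of length greater than $2J(B+\log Q)$. Then there are $t$ with $\log t\in I$ and $\rho\in[1,1+\delta]$ such that $K(w)$ has no singular value in $[t/Q,Qt]$ for any $w$ with $|w|=\rho$.
\end{prop}

\begin{proof}
Let $J_0\leq J$ be the maximal rank of $K(w)$. Put $U_0=0$ and, for $1\leq j\leq J_0$,
$$
U_j=\log\max_{w\in\T}\|\wedge^jK(w)\|,\qquad d_j=U_j-U_{j-1}.
$$
By the assumption on $I$, we can choose $\log t\in I$ at distance greater than $B+\log Q$ from every $d_j$. Let $j\in\{0,\dots,J_0\}$ be the largest index such that $d_1,\dots,d_j$ all exceed $\log t$.

Choose unit vectors $\xi,\xi'$ for which the function $\langle\wedge^jK(w)\xi,\xi'\rangle$ has maximum modulus $e^{U_j}$ on $\T$. Its product with $w^{jR}$ is a polynomial of degree at most $2JR$. Lemma \ref{lem:cartan} gives $\rho\in[1,1+\delta]$ with
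$$
\|\wedge^jK(w)\|\geq\rho^{-jR}(\delta/22)^{2JR}e^{U_j}\qquad\text{for }|w|=\rho.
$$
On the same circle, $\|\wedge^iK(w)\|\leq\rho^{iR}e^{U_i}$ for all $i\leq J_0$, by \eqref{eq:bernstein}. Using \eqref{eq:wedge} and $\rho\leq2$, we obtain
\begin{align*}
s_j(K(w))&=\frac{\|\wedge^jK(w)\|}{\|\wedge^{j-1}K(w)\|}\geq e^{d_j-B}>Qt&&\text{if }j\geq1,\\
s_{j+1}(K(w))&=\frac{\|\wedge^{j+1}K(w)\|}{\|\wedge^jK(w)\|}\leq e^{d_{j+1}+B}<t/Q&&\text{if }j<J_0.
\end{align*}
The singular values with index greater than $J_0$ are zero, so the proof is complete.
\end{proof}

\begin{theo}\label{theo:lower}
There is an absolute constant $C$ such that every $(m,\eps,\Delta)$-flat $A\in\Pol_R$ with $c(A)\neq0$ satisfies
$$
\log\frac1\eps\leq Cn^4R^3\log\frac{2R}{\Delta}.
$$
\end{theo}

\begin{proof}
Let $\delta=\Delta/(8R)$ and $A_\rho(z,w)=A(z,\rho w)$ for $1\leq\rho\leq1+\delta$. By \eqref{eq:bernstein}, on $\T^2$ we have $\|A_\rho-A\|\leq e^{\Delta/8}-1\leq\Delta/4$. Thus $\|A_\rho\|\leq2$ and $s_r(A_\rho)\geq3\Delta/4$. The polynomial $\wedge^{r+1}A$ has degree at most $nR$ and norm at most $\eps$ on $\T^2$. So \eqref{eq:bernstein} and \eqref{eq:wedge} give
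$$
s_{r+1}(A_\rho)\leq e^{n/8}\Big(\frac4{3\Delta}\Big)^r\eps\leq\eps',\qquad\text{where }\eps'=\Big(\frac2\Delta\Big)^n\eps .
$$
Put $\Delta'=\Delta/4$, and let $Q=20(32/\Delta^2)^{2n}$ be the constant of Proposition \ref{prop:finite} for $\Delta'$. Let $J=nL\leq4n^2R$ and let $B$ be as in Proposition \ref{prop:gap}. We claim that
\begin{equation}\label{eq:claim}
\log\frac1{\eps'}\leq2\log Q+2J(B+\log Q).
\end{equation}

Suppose not. Then $\eps'<Q^{-2}<\Delta'$, so every $A_\rho/2$ is $(m,\eps',\Delta')$-flat. The projections $P_{A_\rho/2}$ depend continuously on $\rho$, hence $c(A_\rho/2)=c(A)$. Apply Proposition \ref{prop:gap} to $K_{A/2}$ and to the interval with endpoints $\log(Q\eps')$ and $-\log Q$. Since $K_{A/2}(\rho w)=K_{A_\rho/2}(w)$, the resulting $t$ and $\rho$ satisfy the hypotheses of Proposition \ref{prop:finite} for $A_\rho/2$. Therefore $c(A)=0$, a contradiction.

Finally, $\log Q\leq Cn\log(2/\Delta)$ and $B\leq Cn^2R^2\log(2R/\Delta)$. So \eqref{eq:claim} implies the theorem.
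\end{proof}

\section{Elliptic functions and almost flat Chern bands}\label{sec:elliptic}

The goal of this section is the following result.

\begin{theo}\label{theo:upper}
There is an absolute constant $\gamma>0$ such that, given $0<\Delta<1$ and $c\in\Z\setminus\{0\}$, for all large $R$ there is a Hermitian $2\times2$ matrix $H\in\Pol_R$ whose eigenvalues satisfy
$$
0\leq\lambda_-\leq e^{-\gamma(R/|c|)^3},\qquad\Delta\leq\lambda_+\leq1\qquad\text{on }\T^2,
$$
and whose lower band has Chern number $c$.
\end{theo}

We explain the idea first. From Gaussians $e^{-\pi av^2}$ one can build a matrix of rank one, with nontrivial range, whose Laurent coefficients in one variable decay like $e^{-a\nu^2}$. Cutting at $|\nu|=a$ costs $e^{-ca^3}$. The Fourier coefficients in the other variable decay much more slowly. In that variable, however, the entries are elliptic functions of order $O(a)$, so no truncation is needed if we work on an elliptic curve. This curve covers the sphere twice. We put the Chern number on one sheet over $\T$, nothing on the other, and multiply over the two sheets.

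In this section $C$ denotes constants that depend neither on $a$ nor on $\Delta$.

\subsection{A section for the point group}

Let $\Lambda=\Z+i\Z$. The group $\Gamma=\Lambda\rtimes\{\pm1\}$ acts on $\C$, and its invariant meromorphic functions are the rational functions of the Weierstrass function $\wp$ of $\Lambda$. For the standard facts on $\wp$ used here see \cite{WW}. Put
$$
p_0=\wp(1/2)>0,\qquad Z=\frac{\wp+p_0}{\sqrt2\,p_0},\qquad\ell=\R+\frac i4 .
$$
We have $\wp(i/2)=-p_0$ and $\wp((1+i)/2)=0$. Thus $Z$ has a double pole at $0$ and a double zero at $i/2$, and the half-period formula reads $Z(v+i/2)=1/Z(v)$.

\begin{lem}\label{lem:cover}
The following statements hold.
\begin{itemize}
\item[1.] The map $\theta\mapsto Z(\theta+i/4)$ is a real analytic diffeomorphism from $\R/\Z$ onto $\T$.
\item[2.] A $\Gamma$-invariant meromorphic function whose poles lie in $\{0,i/2\}+\Lambda$ and have order at most $2N$ is a Laurent polynomial in $Z$ of degree at most $N$.
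\item[3.] For every $\eta>0$ there is an elliptic function $\chi$, with poles only in $\{0,i/2\}+\Lambda$, such that $\chi(-v)=1-\chi(v)$ and $|\chi-1|\leq\eta$ on $\ell$.
\end{itemize}
\end{lem}

\begin{proof}
On $\ell$ we have $v=\bar v+i/2$. Since $Z(\bar v)=\overline{Z(v)}$, this gives $|Z|=1$ there. Now $Z(v)=Z(v')$ only if $v'\equiv\pm v$ modulo $\Lambda$, and $\ell$ does not meet $-\ell+\Lambda$. So the map in 1 is injective. Its derivative does not vanish, because $\ell$ contains no half-period. This proves 1.

The function in 2 is a rational function of $Z$ with poles only at $Z=0$ and $Z=\infty$, both of order at most $N$.

For 3, regard $1/\wp'$ on $\ell$ as a continuous function of $Z\in\T$, and approximate it uniformly by a Laurent polynomial $b$. Then take $\chi=(1+b(Z)\wp')/2$, and recall that $\wp'$ is odd.
\end{proof}

From now on we identify $(z,w)\in\T^2$ with $(\theta,w)$, where $z=Z(v)$ and $v=\theta+i/4$. Define
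$$
x_\pm=x_\pm(v,w)=1+(w-1)\chi(\pm v).
$$
The map $v\mapsto-v$ interchanges $x_+$ and $x_-$, and on $\T^2$
\begin{equation}\label{eq:xpm}
|x_+-w|\leq2\eta,\qquad|x_--1|\leq2\eta.
\end{equation}

\subsection{Matrices of rank one}

Let $\varphi_0(\theta)=\max(1-|\theta|,0)$ and $\varphi_1(\theta)=\varphi_0(\theta-1/2)$. For $\alpha\in\{0,1\}$ consider the Zak transforms
$$
\zeta_\alpha(\theta,x)=\sum_{l\in\Z}\varphi_\alpha(\theta+l)\,x^l .
$$
They satisfy $\zeta_\alpha(\theta,1)=1$ and $\zeta_\alpha(\theta+1,x)=x^{-1}\zeta_\alpha(\theta,x)$. Define vectors $\sigma,\tau\in\C^2$, depending on $(\theta,w)\in\R\times\T$, by
\begin{equation}\label{eq:sigmatau}
\sigma_\alpha=\zeta_\alpha(\theta,x_+)\,\zeta_\alpha(-\theta,x_-),\qquad
\tau_\alpha=\zeta_\alpha(\theta,1/x_+)\,\zeta_\alpha(-\theta,1/x_-).
\end{equation}
Under $\theta\mapsto\theta+1$ they are multiplied by $x_-/x_+$ and $x_+/x_-$ respectively. So the line $\C\sigma$ and the number $|\sigma||\tau|$ are functions on $\T^2$.

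\begin{lem}\label{lem:limit}
If $\eta$ is small enough, then $\sigma$ and $\tau$ never vanish, and the line bundle $\C\sigma$ has Chern number $\pm1$.
\end{lem}

\begin{proof}
Suppose first that $x_+=w$ and $x_-=1$. Then $\sigma_\alpha=\zeta_\alpha(\theta,w)$ and $\tau_\alpha=\zeta_\alpha(\theta,1/w)$. For $0\leq\theta\leq1$ we have $\zeta_0(\theta,w)=1-\theta+\theta/w$. Hence, for $w\in\T$, the function $\zeta_0$ vanishes only if $\theta\in\frac12+\Z$, and $\zeta_1$ only if $\theta\in\Z$. Thus $\sigma$ and $\tau$ do not vanish. Since $\sigma(\theta+1,w)=w^{-1}\sigma(\theta,w)$, the Chern number is $\pm1$.

In general, join $(x_+,x_-)$ to $(w,1)$ by a segment. By \eqref{eq:xpm} and uniform continuity on $0\leq\theta\leq1$, the two vectors stay nonzero along this homotopy when $\eta$ is small.
\end{proof}

We fix such an $\eta\leq1/4$ and the corresponding $\chi$. Then $x_\pm$ and their inverses lie in the annulus $\mathcal A=\{1/2\leq|x|\leq2\}$.

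Next we replace $\varphi_\alpha$ by sums of narrow Gaussians. Let $a$ be a positive multiple of $4$, let $t_j=4j/a$, and put
$$
h_\alpha(v)=\frac4{\sqrt a}\sum_{j\in\Z}\varphi_\alpha(t_j)\,e^{-\pi a(v-t_j)^2},\qquad
S_\alpha(v,x)=\sum_{l\in\Z}h_\alpha(v+l)\,x^l .
$$
We also need the theta function
$$
\vartheta(v)=\sum_{l\in\Z}(-1)^le^{-\pi(v+l+1/2)^2}.
$$
It is odd and satisfies $\vartheta(v+1)=-\vartheta(v)$ and $\vartheta(v+i)=-e^{\pi-2\pi iv}\vartheta(v)$. By the argument principle it has one zero in each period cell. So its zeros are the points of $\Lambda$, and they are simple.

\begin{lem}\label{lem:gauss}
The following statements hold.
\begin{itemize}
\item[1.] As $a\to\infty$, $S_\alpha(\theta,x)\to\zeta_\alpha(\theta,x)$ uniformly for $-1\leq\theta\leq1$ and $x\in\mathcal A$.
\item[2.] For real $\theta$, $S_\alpha(\theta\pm i/4,x)=e^{\pi a/16\mp i\pi a\theta/2}S_\alpha(\theta,x)$.
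\item[3.] For $\alpha,\beta\in\{0,1\}$,
$$
\mu^{\alpha\beta}(v,x):=\frac{S_\alpha(v,x)S_\beta(v,1/x)}{\vartheta(v)^{2a}}=\sum_{\nu\in\Z}b^{\alpha\beta}_\nu(v)\,x^\nu ,
$$
where each $b_\nu^{\alpha\beta}$ is elliptic, has poles only in $\Lambda$, of order at most $2a$, and satisfies $|b_\nu^{\alpha\beta}|\leq e^{Ca-a\nu^2/8}$ on $\pm\ell$.
\end{itemize}
\end{lem}

\begin{proof}
By Poisson summation, the weights $4a^{-1/2}e^{-\pi a(\theta-t_j)^2}$ have sum $1+o(1)$, uniformly in $\theta\in\R$. They concentrate near $t_j=\theta$, so $h_\alpha\to\varphi_\alpha$ uniformly on $\R$. Since $\varphi_\alpha$ is bounded and supported in $[-2,2]$, we also have
\begin{equation}\label{eq:decay}
|h_\alpha(\theta)|\leq Ce^{-\frac\pi2a(|\theta|-2)_+^2},\qquad\theta\in\R.
\end{equation}
This proves 1.

Since $at_j\in4\Z$, expanding the squares gives
\begin{equation}\label{eq:shifts}
h_\alpha(\theta\pm i/4)=e^{\pi a/16\mp i\pi a\theta/2}h_\alpha(\theta),\qquad
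h_\alpha(v+i)=e^{\pi a-2\pi iav}h_\alpha(v).
\end{equation}
Both multipliers are $1$-periodic because $4$ divides $a$. The first identity then gives 2.

The coefficients in 3 are
$$
b_\nu^{\alpha\beta}(v)=\vartheta(v)^{-2a}\sum_{l\in\Z}h_\alpha(v+l+\nu)\,h_\beta(v+l).
$$
The sum is entire and $1$-periodic. Under $v\mapsto v+i$ it is multiplied by $e^{2\pi a-4\pi iav}$, and so is $\vartheta^{2a}$. Hence $b_\nu^{\alpha\beta}$ is elliptic, with the stated poles.

To estimate it at $v=\theta\pm i/4$, put $X=(|\theta+l+\nu|-2)_+$ and $Y=(|\theta+l|-2)_+$. Then $X+Y\geq|\nu|-4$, so
$$
X^2+Y^2\geq\tfrac14(|\nu|-4)_+^2+\tfrac12Y^2\geq\tfrac18\nu^2-4+\tfrac12Y^2 .
$$
The function $|\vartheta|$ is bounded below on $\pm\ell$. Using \eqref{eq:decay} and \eqref{eq:shifts} and summing over $l$, we get $|b_\nu^{\alpha\beta}|\leq e^{Ca-\pi a\nu^2/16}$, which is stronger than the claim.
\end{proof}

\subsection*{Proof of Theorem \ref{theo:upper}}

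Let $\mu_a^{\alpha\beta}(v,x)=\sum_{|\nu|\leq a}b_\nu^{\alpha\beta}(v)x^\nu$. By Lemma \ref{lem:gauss}, for $v\in\pm\ell$ and $x\in\mathcal A$,
\begin{equation}\label{eq:trunc}
|\mu^{\alpha\beta}|+|\mu_a^{\alpha\beta}|\leq e^{Ca},\qquad|\mu^{\alpha\beta}-\mu_a^{\alpha\beta}|\leq e^{Ca-a^3/8}.
\end{equation}
Define the $2\times2$ matrix $M_a$ by multiplying over the orbit $\{v,-v\}$:
$$
M_a^{\alpha\beta}=(x_+x_-)^a\,\mu_a^{\alpha\beta}(v,x_+)\,\mu_a^{\alpha\beta}(-v,x_-).
$$
Each entry is a polynomial in $w$ of degree at most $4a$. Its coefficients are $\Gamma$-invariant functions of $v$, with poles only in $\{0,i/2\}+\Lambda$ and of order at most $Ca$. By Lemma \ref{lem:cover}, $M_a$ is a Laurent polynomial in $(z,w)$ of degree at most $Ca$.

Let $M$ be defined by the same formula with $\mu$ in place of $\mu_a$. By \eqref{eq:trunc},
\begin{equation}\label{eq:close}
\|M-M_a\|\leq e^{Ca-a^3/8}\qquad\text{on }\T^2.
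\end{equation}
The matrix $M$ has rank at most one. Indeed, let $\sigma^{(a)}$ and $\tau^{(a)}$ be given by \eqref{eq:sigmatau} with $S_\alpha$ in place of $\zeta_\alpha$. Part 2 of Lemma \ref{lem:gauss} shows that
$$
M^{\alpha\beta}=\Phi^a\,\sigma^{(a)}_\alpha\tau^{(a)}_\beta,\qquad\text{where}\quad
\Phi=\frac{x_+x_-\,e^{\pi/4-2\pi i\theta}}{\vartheta(\theta+i/4)^4}.
$$
By part 1, $\sigma^{(a)}\to\sigma$ and $\tau^{(a)}\to\tau$ uniformly for $0\leq\theta\leq1$ and $w\in\T$.

We now remove the factor $|\Phi|^a$. The function $\Phi$ is real analytic and nowhere zero on $\T^2$, and it does not depend on $a$. So $\log|\Phi|$ has a bounded holomorphic extension to a complex neighborhood of $\T^2$. By Cauchy's estimates, the Fourier coefficients of $|\Phi|^{-a}$ are bounded by $e^{Ca-\delta_0(|j|+|l|)}$ for some fixed $\delta_0>0$. Truncating the Fourier series at a large enough fixed multiple of $a$, we obtain trigonometric polynomials $q_a$ of degree at most $Ca$ such that
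$$
|q_a|\leq e^{Ca},\qquad q_a|\Phi|^a\to1\quad\text{uniformly on }\T^2 .
$$
By Lemma \ref{lem:limit}, $|\sigma||\tau|$ is continuous and positive on $\T^2$. Hence there is a trigonometric polynomial $q$, independent of $a$, with $\sqrt\Delta<|q||\sigma||\tau|<1$. Put
$$
B_a=q\,q_aM_a,\qquad H_a=B_aB_a^* .
$$
For large $a$ we have $H_a\in\Pol_{C_1a}$, where $C_1$ is an absolute integer constant.

By \eqref{eq:close}, for large $a$ the matrix $B_a$ is within $e^{Ca-a^3/8}$ of $qq_aM$, which has rank one. Therefore the smaller eigenvalue of $H_a$ satisfies
$$
0\leq\lambda_-=s_2(B_a)^2\leq e^{2Ca-a^3/4}\leq e^{-a^3/8}.
$$
Moreover, $H_a$ converges uniformly to $|q|^2|\tau|^2\sigma\sigma^*$. So for large $a$ the larger eigenvalue lies in $[\Delta,1]$, and its eigenline is uniformly close to $\C\sigma$. By Lemma \ref{lem:limit}, the lower band has Chern number $\pm1$.

For the right choice of sign, $H=H_a(z,w^{\pm c})$ has Chern number $c$ and range $C_1|c|a$. Given a large $R$, take for $a$ the largest multiple of $4$ with $C_1|c|a\leq R$. Then $a\geq R/(2C_1|c|)$, and the theorem holds with $\gamma=(4C_1)^{-3}$. \qed

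\begin{rem}
The bounds \eqref{eq:main} also hold on $\Z^d$ for every $d\geq2$, for the least width of bands with nonzero first Chern class. Such a band has nonzero Chern number on some coordinate two-torus, and Theorem \ref{theo:lower} applies after the other variables are frozen. The examples extend as constants in those variables.
\end{rem}

\section{Approximation}\label{sec:approx}

Let $\data=\{f_1,\dots,f_n\}\subset\ell^2(\Z^2,\C^n)$ be supported in $[-R,R]^2$. Its pre-Gramian is the matrix $K\in\Pol_R$ whose columns are the Fourier series of the $f_i$. For $1\leq r\leq n-1$ let
$$
\E_r(\data)=\min_V\sum_{i=1}^n\|f_i-\mathbb P_Vf_i\|^2,
$$
where $V$ runs over the shift-invariant spaces with at most $r$ generators and $\mathbb P_V$ is the orthogonal projection onto $V$. We apply the approximation theorem of \cite{BCHM} to the group $\Z^2\times(\Z/n\Z)$, with trivial point group. It says that the minimum is attained at the space whose fibers are spanned by the first $r$ left singular vectors of $K$, and that
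\begin{equation}\label{eq:error}
\E_r(\data)=\int_{\T^2}\sum_{j>r}s_j(K)^2,
\end{equation}
with respect to normalized Haar measure.

We call $\data$ \emph{$\Delta$-separated} if $\|K\|\leq1$ and $s_r(K)\geq\Delta>s_{r+1}(K)$ on $\T^2$. The fibers of the optimal space then form a vector bundle, whose Chern number we denote by $c(\data)$.

\begin{theo}\label{theo:approx}
Let $0<\Delta<1$. There are absolute constants $C,\gamma>0$ such that the following holds.

\noindent\textnormal{1.} If $\data$ is supported in $[-R,R]^2$, is $\Delta$-separated and has $c(\data)\neq0$, then
$$
\E_r(\data)\geq\Big(\frac{\Delta}{2R}\Big)^{Cn^4R^3}.
$$

\noindent\textnormal{2.} For every large $R$ there is such a set $\data$ with $\E_r(\data)\leq e^{-\gamma R^3}$.
\end{theo}

\begin{proof}
Let $\eps=\max s_{r+1}(K)$, so that $\eps<\Delta$. Then $K^*$ is $(n-r,\eps,\Delta)$-flat, and $I-P_{K^*}$ projects onto the fibers of the optimal space. Hence $c(K^*)=-c(\data)\neq0$, and Theorem \ref{theo:lower} bounds $\eps$ from below.

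To pass from the maximum to the mean, let $e_{r+1}$ be the symmetric function of the eigenvalues of $K^*K$, as in Lemma \ref{lem:rational}. By \eqref{eq:ej},
$$
\Delta^{2r}s_{r+1}(K)^2\leq e_{r+1}\leq2^ns_{r+1}(K)^2 .
$$
Now $e_{r+1}$ is a nonnegative trigonometric polynomial with at most $(4nR+1)^2$ coefficients, each bounded in modulus by its mean. So \eqref{eq:error} gives
$$
\E_r(\data)\geq2^{-n}\int_{\T^2}e_{r+1}\geq\frac{\max e_{r+1}}{2^n(4nR+1)^2}\geq\frac{\Delta^{2r}\eps^2}{2^n(4nR+1)^2}.
$$
After enlarging $C$, this proves 1.

For 2, let $H$ be given by Theorem \ref{theo:upper} with $c=1$. Take for $K$ the direct sum of $H$, the identity matrix of size $r-1$ and the zero matrix of size $n-r-1$. The corresponding data are $\Delta$-separated and have $c(\data)=-1$. By \eqref{eq:error}, $\E_r(\data)=\int\lambda_-^2\leq e^{-2\gamma R^3}$.
\end{proof}

\begin{rem}
The logarithm in \eqref{eq:main} enters through the choice $\delta=\Delta/(8R)$ in the proof of Theorem \ref{theo:lower}, which is the width of the complex annulus where the gap is known to survive. We do not know whether $\log(1/\eps_R)$ has order $R^3$, $R^3\log R$, or something in between. We have not tried to optimize the dependence on $n$, $c$ or $\Delta$.
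\end{rem}

\end{document}
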